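# A short proof of the sum-of-squares theorems for OT–FKM quartics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge and Tang determined which nonnegative quartics of OT–FKM type are sums of squares. Ge, Jia and Zhao characterized this property by a semidefinite program and proved sharp bounds on the ranks of the representations. We give a short, self-contained proof of all three results. The obstruction is that three unit vectors cannot be pairwise antipodal. The exceptional representations, and their uniqueness, come from the fact that a traceless Hermitian $2\times2$ quaternion matrix has scalar square.

## 1. Introduction

A *Clifford family* on $\mathbb R^l$ is a list of real skew-symmetric matrices $E_1,\dots,E_{m-1}$ with
$$E_\alpha E_\beta+E_\beta E_\alpha=-2\delta_{\alpha\beta}I .$$
Put $E_0=I$. In suitable orthonormal coordinates $x=(u,v)$, every symmetric Clifford system $P_0,\dots,P_m$ on $\mathbb R^{2l}$, $m\ge1$, has the form
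$$P_0x=(u,-v),\qquad P_1x=(v,u),\qquad P_{\alpha+1}x=(E_\alpha v,-E_\alpha u)\quad(1\le\alpha<m)$$
for a Clifford family. To see this, split $\mathbb R^{2l}$ into the eigenspaces of $P_0$ and identify them by $P_1$.

For $l\ge m+2$, the quartic $F=|x|^4-2\sum_\alpha\langle P_\alpha x,x\rangle^2$ is the OT–FKM isoparametric polynomial with multiplicities $(m_+,m_-)=(m,l-m-1)$ [OT, FKM]. We study
$$G_F=\tfrac12\bigl(|x|^4+F\bigr)=4g,\qquad g(u,v)=|u|^2|v|^2-\sum_{\alpha=0}^{m-1}\langle u,E_\alpha v\rangle^2 .$$
A system with $m=4$ is *definite* if $P_0\cdots P_4=\pm I$, equivalently if $E_1E_2E_3=\pm I$. Otherwise it is *indefinite*.

A *representation* is an identity $g=f_1^2+\dots+f_N^2$ with real polynomials $f_a$. Its *rank* is $r=\dim\operatorname{span}\{f_a\}$. The factor $4$ between $G_F$ and $g$ affects neither existence nor rank.

Let $R_i$ be the $m\times l$ matrix whose rows are the $i$-th rows of $E_0,\dots,E_{m-1}$, and put $R=(R_1,\dots,R_l)$. Let $z=(u_iv_j)\in\mathbb R^{l^2}$, ordered lexicographically.

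**Theorem.** *Let $l\ge m+2$.*

**(A) Classification.** *$G_F$ is a sum of squares if and only if $(m_+,m_-)$ is one of*
$$(1,k),\quad(2,2k-1)\quad(k\ge1),\qquad(3,4),\quad(4,3)\text{ indefinite},\quad(5,2),\quad(6,1).$$

**(B) Ranks.** *In these cases the rank of every representation satisfies*
$$
\begin{aligned}
l-1\le r&\le l(l-1)/2&&\text{if } m=1,\\
l-2\le r&\le l(l-2)/4&&\text{if } m=2,\\
r&=8-m&&\text{if } m\ge3.
\end{aligned}
$$
*For $m\le2$, Lagrange's identity attains the upper bound, and the lower bound is attained if and only if $l\in\{4,8\}$.*

**(C) Semidefinite program.** *$G_F$ is a sum of squares if and only if there is a symmetric matrix $B=(B_{ij})_{i,j=1}^l$, with $l\times l$ blocks, such that*
$$B\succeq0,\qquad B_{ii}=I,\qquad B_{ij}^T=-B_{ij}\ \ (i\ne j),\qquad R_iB_{ij}=R_j\ \ (\text{all } i,j).\tag{SDP}$$
*Every such $B$ gives a representation $G_F=4z^T(B-R^TR)z$ of rank $\operatorname{rank}B-m$. For $m\ge3$ there is at most one such $B$.*

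### Previous work

Solomon [So] found the sums of squares in (A) other than $(3,4)$ and $(4,3)$. Ge and Tang [GT] proved (A) using the representation theory of Clifford algebras. Saunderson [Sa] studied an octonionic subfamily by symmetry reduction. Parts (B) and (C) are due to Ge, Jia and Zhao [GJZ], who also reproved (A). Their Theorems 1.1, 1.2 and 1.3 are our (C), (A) and (B).

The proof in [GJZ] derives (SDP) from principal minors of a general Gram matrix. It then uses the classification of Clifford modules to reduce to representative systems, and treats these with explicit Pauli and Dirac matrices. There are two separate infeasibility computations, and the program is solved for a $64\times64$ matrix twice.

### What is new

The statements are known, and the contribution is the proof. One short argument, Lemma 2, does four jobs:

- it excludes all systems with $m\ge3$ and $l>8$;
- it excludes the definite $(4,3)$ system;
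- it confines the summands in the exceptional cases to a five-dimensional space, which gives uniqueness;
- it shows that the lower bounds in (B) can be attained only for $l=4,8$.

We use only linear algebra over $\mathbb R$, $\mathbb C$ and $\mathbb H$, and Lagrange's identity. We need neither the classification of Clifford modules nor Hurwitz's theorem. Parts (A) and (B) are proved without the semidefinite program.

Several ingredients have earlier sources. Restricting the summands through the zeros of $g$ is standard and is used in [GT]. The equality argument in Lemma 1 goes back to Hurwitz [H]; compare [GJZ, §7.2]. The difference-of-squares step in Lemma 2 is classical in the theory of commutative absolute-valued algebras [UW]. It explains the indefinite $3\times3$ submatrix found by computation in [GJZ, §5.2], which is the Gram matrix that three pairwise antipodal unit vectors would have. The identity $RB=lR$ in Section 6 appears in [GJZ, §7.2].

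## 2. The summands

In Sections 2 and 3 we do not assume $l\ge m+2$.

For square matrices $X,Y$ and $c\in\mathbb R$, polarization gives
$$\langle Xv,Yv\rangle=c|v|^2\ \text{ for all } v\iff X^TY+Y^TX=2cI.\tag{1}$$
Thus $E_1,\dots,E_{m-1}$ is a Clifford family exactly when $E_0v,\dots,E_{m-1}v$ are orthonormal for every unit vector $v$. In particular, if the family extends to a Clifford family $E_1,\dots,E_{l-1}$, then Parseval's identity gives
$$g=\sum_{\alpha=m}^{l-1}\langle u,E_\alpha v\rangle^2.\tag{2}$$

**Lemma 1.** *In every representation, $f_a=\langle u,A_av\rangle$, where $A_a$ is skew-symmetric and anticommutes with $E_1,\dots,E_{m-1}$. The rank is at least $l-m$. A representation of rank $l-m$ exists if and only if the family extends to a Clifford family with $l-1$ members.*

*Proof.* Comparing terms of highest and lowest degree shows that the $f_a$ are quadratic forms. They vanish wherever $g$ does. Since $g(u,0)=g(0,v)=0$, they are bilinear, say $f_a=\langle u,A_av\rangle$. Since $g(E_\alpha v,v)=0$, (1) gives $E_\alpha^TA_a+A_a^TE_\alpha=0$. For $\alpha=0$ this is skew-symmetry, and for $\alpha\ge1$ it is then anticommutation.

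The values of $(f_1,\dots,f_N)$ span an $r$-dimensional subspace of $\mathbb R^N$. Taking orthonormal coordinates on this subspace, we may assume $N=r$. For a unit vector $v$, let $M$ be the $l\times(m+r)$ matrix with columns
$$E_0v,\dots,E_{m-1}v,\ A_1v,\dots,A_rv.$$
The representation says that $|M^Tu|=|u|$ for all $u$. Hence $m+r\ge l$. If equality holds, then $M$ is orthogonal for every unit $v$, so the $A_a$ extend the Clifford family. The converse is (2). ∎

## 3. The antipodal argument

Let $m\ge3$, and put $\mathbf i=E_1$, $\mathbf j=E_2$, $\mathbf k=E_1E_2$. These skew-symmetric orthogonal matrices satisfy the quaternion relations. Splitting off one quaternionic line at a time, we find that $l=4d$ and that $\mathbb R^l=\mathbb H^d$ has an orthonormal basis
$$e_p,\ \mathbf ie_p,\ \mathbf je_p,\ \mathbf ke_p\qquad(1\le p\le d).$$
Define spaces of real $l\times l$ matrices by
$$
\begin{aligned}
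\mathcal A&=\{A: A^T=-A,\ A\text{ anticommutes with }\mathbf i,\mathbf j\},\\
\mathcal S&=\{S: S^T=S,\ S\text{ commutes with }\mathbf i,\mathbf j\},\\
\mathcal A_0&=\{A\in\mathcal A:\operatorname{tr}(A\mathbf k)=0\}.
\end{aligned}
$$
All members of $\mathcal A$ and $\mathcal S$ commute with $\mathbf k=\mathbf{ij}$, and $\mathbf k\in\mathcal A$. Therefore $A\mapsto A\mathbf k$ is a linear bijection $\mathcal A\to\mathcal S$, and $(A\mathbf k)^2=-A^2$. For $S\in\mathcal S$, the basis above gives
$$\operatorname{tr}S=4\sum_p\langle e_p,Se_p\rangle.\tag{3}$$

**Lemma 2.** *Suppose $m\ge3$ and $g=\sum_a\langle u,A_av\rangle^2$, where $g=0$ is allowed. Then $l\in\{4,8\}$. If $l=8$, then $E_3,\dots,E_{m-1}$ and all the $A_a$ lie in $\mathcal A_0$.*

*Proof.* Let $D_1,\dots,D_n$ be the list $E_3,\dots,E_{m-1},A_1,\dots,A_N$. By Lemma 1 these matrices lie in $\mathcal A$. So the bilinear map
$$s(u,v)=\bigl(\langle u,D_b\mathbf kv\rangle\bigr)_{b=1}^n\in\mathbb R^n$$
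is symmetric. Replacing $v$ by $\mathbf kv$ in the representation gives
$$|s(u,v)|^2=|u|^2|v|^2-\langle u,\mathbf iv\rangle^2-\langle u,\mathbf jv\rangle^2-\langle u,\mathbf kv\rangle^2 .$$
Thus $|s(u,v)|=|u||v|$ for $u,v$ in the real span of $e_1,\dots,e_d$. The vectors $s_p=s(e_p,e_p)$ therefore have length $1$, and for $p\ne q$,
$$|s_p-s_q|=|s(e_p+e_q,\ e_p-e_q)|=2 .$$
Hence $s_p=-s_q$. Three unit vectors cannot be pairwise antipodal, so $d\le2$.

If $d=2$, then (3) gives $\bigl(\operatorname{tr}(D_b\mathbf k)\bigr)_b=4(s_1+s_2)=0$. ∎

**Lemma 3.** *Let $l=8$, and put $(A,A')=\frac18\operatorname{tr}(A^TA')$. Then $\dim\mathcal A_0=5$, and*
$$AA'+A'A=-2(A,A')I\qquad(A,A'\in\mathcal A_0).\tag{4}$$
*In particular, $\mathbf i,\mathbf j$ together with any orthonormal basis of $\mathcal A_0$ form a Clifford family with seven members.*

*Proof.* The members of $\mathcal S$ are the self-adjoint $\mathbb H$-linear maps of $\mathbb H^2$. These are the Hermitian $2\times2$ quaternion matrices, acting on row vectors from the right. By (3), the traceless ones are
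$$S=\begin{pmatrix}t&w\\ \bar w&-t\end{pmatrix},\qquad t\in\mathbb R,\ w\in\mathbb H .$$
They form a five-dimensional space and satisfy $S^2=(t^2+|w|^2)I$. So for $A\in\mathcal A_0$, the matrix $A^TA=-A^2=(A\mathbf k)^2$ is scalar. Taking traces shows that it equals $(A,A)I$. Polarization gives (4). ∎

## 4. Proof of (A) and (B) for $m\ge3$

Since $l\ge m+2\ge5$, Lemma 2 leaves only $l=8$ and $3\le m\le6$. We first check whether $E_3,\dots,E_{m-1}$ lie in $\mathcal A_0$.

- If $m=3$, there is nothing to check.
- If $m=4$, then $E_3\mathbf k=E_1E_2E_3$ is a symmetric involution whose eigenspaces are quaternionic subspaces of $\mathbb H^2$. In the definite case it is $\pm I$ and has nonzero trace. In the indefinite case both eigenspaces have real dimension $4$, so it is traceless.
- If $m\ge5$, then for each $\alpha\ge3$ there is another index $\beta\ge3$. Conjugation by $E_\beta$ changes the sign of $E_\alpha\mathbf k$, which is therefore traceless.

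So Lemma 2 excludes the definite $(4,3)$ system. In all the remaining cases, $E_3,\dots,E_{m-1}$ lie in $\mathcal A_0$ and are orthonormal by (4). Extend them to an orthonormal basis $E_3,\dots,E_7$ of $\mathcal A_0$. By Lemma 3 and (2),
$$g=|y|^2,\qquad y=\bigl(\langle u,E_\alpha v\rangle\bigr)_{\alpha=m}^{7}.$$
This proves (A) for $m\ge3$.

Now take any representation $f=(f_a)$. Each $A_a$ lies in $\mathcal A_0$ by Lemma 2, and is orthogonal to $E_3,\dots,E_{m-1}$ by Lemma 1 and (4). It is thus a combination of $E_m,\dots,E_7$. So $f=Uy$ for a constant matrix $U$, and $|Uy|^2=g=|y|^2$. For a fixed unit $v$, the vector $y$ takes every value in $\mathbb R^{8-m}$ as $u$ varies. Consequently
$$f=Uy,\qquad U^TU=I_{8-m}.\tag{5}$$
The representation is therefore unique up to a linear isometry, and $r=8-m$. ∎

## 5. Proof of (A) and (B) for $m\le2$

Put $n=l/m$. For $m=2$, identify $\mathbb R^l$ isometrically with $\mathbb C^n$ so that $E_1$ is multiplication by $\mathbf i$. Lagrange's identity on $\mathbb R^n$ or $\mathbb C^n$ reads
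$$g=|u|^2|v|^2-\Bigl|\sum_pu_p\bar v_p\Bigr|^2=\sum_{p<q}|u_pv_q-u_qv_p|^2 .$$
This proves (A) for $m\le2$.

*Upper bound.* The real summands here are the minors $u_pv_q-u_qv_p$ if $m=1$, and their real and imaginary parts if $m=2$. They are linearly independent. Their number is $m\binom n2$, which equals $l(l-1)/2$ or $l(l-2)/4$ respectively.

It remains to show that their span contains every summand $h$ of every representation. By Lemma 1, $h$ is an alternating bilinear form, which settles $m=1$. For $m=2$, anticommutation with $E_1$ gives $h(\mathbf iu,v)=h(u,\mathbf iv)$. Hence $h$ is the real part of the alternating complex-bilinear form $h(u,v)-\mathbf i\,h(\mathbf iu,v)$, which is a complex combination of the minors.

*Lower bound.* Lemma 1 gives $r\ge l-m$. If equality is attained, there is a Clifford family on $\mathbb R^l$ with $l-1\ge2$ members. The form $g$ of that larger family is $0$ by (2). Applying Lemma 2 to it gives $l\in\{4,8\}$.

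Conversely, Clifford families with $l-1$ members exist in both dimensions: take $\mathbf i,\mathbf j,\mathbf k$ on $\mathbb H$, and the family of Lemma 3 on $\mathbb H^2$. For $m=2$ we may arrange that the first member is the given $E_1$, since all orthogonal complex structures on $\mathbb R^l$ are orthogonally conjugate. By Lemma 1, the rank $l-m$ is attained. ∎

## 6. Proof of (C)

We have $Rz=(\langle u,E_\alpha v\rangle)_{\alpha=0}^{m-1}$, so
$$g=|u|^2|v|^2-|Rz|^2 .$$
Up to sign, the rows of $R_i$ are the images of the $i$-th standard basis vector under $E_0,\dots,E_{m-1}$. Hence $R_iR_i^T=I_m$.

For a symmetric matrix $B$,
$$z^TBz=\sum_iu_i^2\,v^TB_{ii}v+2\sum_{i<j}u_iu_j\,v^TB_{ij}v .$$
So the two middle conditions in (SDP) say precisely that
$$z^TBz=|u|^2|v|^2.\tag{6}$$

*From a representation to a solution.* By Lemma 1, a representation has the form $f=Cz$. Here $C=(C_1,\dots,C_l)$ has $N\times l$ blocks and rank $r$. Put
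$$B=R^TR+C^TC.$$
This matrix is positive semidefinite and satisfies (6). In particular $R_i^TR_i+C_i^TC_i=I$. Multiplying by $R_i$ on the left and $R_i^T$ on the right gives $(C_iR_i^T)^T(C_iR_i^T)=0$, so $C_iR_i^T=0$. Therefore
$$R_iB_{ij}=R_iR_i^TR_j+R_iC_i^TC_j=R_j ,$$
and $B$ solves (SDP). Moreover $CR^T=\sum_iC_iR_i^T=0$. The row spaces of $R$ and $C$ are thus orthogonal, and $\operatorname{rank}B=m+r$.

*From a solution to a representation.* Let $B$ solve (SDP). Summing $R_iB_{ij}=R_j$ and $R_iR_i^T=I_m$ over $i$ gives $RB=lR$ and $RR^T=lI_m$. So $\Pi=R^TR/l$ is an orthogonal projection with $\Pi B=B\Pi=l\Pi$. It follows that
$$B-R^TR=(I-\Pi)B(I-\Pi)\succeq0 .$$
Write $B-R^TR=C^TC$. By (6),
$$g=z^T(B-R^TR)z=|Cz|^2 .$$
Thus $g$ is a sum of squares, and every solution $B$ arises from a representation as in the preceding paragraph.

Finally, for $m\ge3$, (5) shows that $C^TC$ is the same for all representations. Hence $B$ is unique when it exists. ∎
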